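\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hoopg}{\mathcal{HG}}
\DeclareMathOperator{\Hol}{Hol}
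\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\Proof}{\par\medskip\noindent{\it Proof: }}
\newcommand{\ProofP}[1]{\par\medskip\noindent{\it Proof #1: }}
\newcommand{\QED}{\unskip\nobreak\hfill QED\par\medskip}

\begin{document}

\title{The classification of groups of hoops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two loops in a manifold define the same hoop if no connection with structure
group $G$ gives them different holonomies. We classify the resulting groups of
hoops for all connected Lie groups $G$, with loops of any regularity between
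piecewise analytic and finite $p$-variation, $p<2$. A loop has trivial holonomy
exactly when all its images in graphs are identities of $G$. Two solvable
groups give the same hoops exactly when the Lie algebras of their algebraic
hulls have the same polynomial identities with rational coefficients. Apart
from the group shared by all non solvable $G$, the groups of hoops correspond
bijectively to the nilpotent-by-abelian varieties generated by torsion free
nilpotent groups. For this we prove a representability theorem for the
identities of Lie algebras with nilpotent derived algebra. In particular there
are only countably many holonomy equivalence relations. The bound on $p$ is
sharp, since on $2$-rough loops there is a continuum of them.
\end{abstract}

\section{Introduction}

The loop representation of a gauge theory replaces a connection by its
holonomies. Its configuration space is built from the group of hoops
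\cite{AL}, which consists of loops modulo those that no connection can detect.
One would like to know which loops these are, and how much of the structure
group they remember. In this paper we answer both questions for every
connected Lie group.

Let $M$ be a connected smooth manifold of dimension at least two, with a base
point $o$. Young integration defines the holonomy $\Hol_A(\gamma)$ of a smooth
connection $A$ around any continuous loop $\gamma$ of finite $p$-variation with
$p<2$. Our convention is $\Hol_A(\alpha\beta)=\Hol_A(\alpha)\Hol_A(\beta)$. We
fix a set $\Omega$ of such loops based at $o$, closed under composition and
inverse, which contains the loops that are polygonal in a fixed chart around
$o$. The piecewise analytic, the piecewise smooth and the rectifiable loops are
examples. Given a principal bundle over $M$ with connected structure group $G$,
a loop is {\em $G$-trivial} if its holonomy is $1$ for all connections. The
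{\em group of hoops} $\hoopg_G$ is the quotient of $\Omega$ that identifies
$\alpha$ and $\beta$ when $\alpha\beta^{-1}$ is $G$-trivial.

Let $E$ be the free group on $e_1,e_2,\ldots$. A word $w\in E$ is an
{\em identity} of a group $G$ if all its values in $G$ are $1$. The identities
form a subgroup $E_G$. For another group $\Gamma$, we write $E_G(\Gamma)$ for
the subgroup formed by the values in $\Gamma$ of the words of $E_G$.

Ashtekar and Lewandowski \cite{AL} determined the piecewise analytic hoops for
$U(1)$ and $SU(n)$. Spallanzani \cite{Sp} proved that for any connected $G$
they are obtained from the group of loops by imposing the identities of $G$.
Using the webs of Baez and Sawin \cite{BS} he extended this to differentiable
loops, where a closure must be taken. He also deduced from Tits' theorem
\cite{Ti} that $E_G$ is trivial when $G$ is non solvable, and that hoops and
loops then coincide. His differentiable loops have to be piecewise immersed,
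see \cite{Me,ABP}. Tlas \cite{Tl} described the $G$-trivial $C^1$ loops for
semisimple $G$. The uniqueness theorems for the signature \cite{HL,BGLY} allow
much less regularity, but they concern loops that are trivial for all $G$ at
once. These works do not decide when two solvable groups give the same hoops,
nor which groups of hoops occur. The solvable case is our main concern.

We begin with a description of the trivial loops.

\begin{teo}\label{teo:graphs}
Let $G$ be a connected Lie group. A loop $\gamma\in\Omega$ is $G$-trivial if
and only if, for every continuous map $\phi$ from the image of $\gamma$ to a
finite graph $X$, the class of $\phi\circ\gamma$ belongs to
$E_G(\pi_1(X,\phi(o)))$.
\end{teo}

In particular $\hoopg_G$ does not depend on the bundle. To compare two groups
we need another kind of identity. Let $L$ be the free Lie algebra over $\Q$ on
$x_1,x_2,\ldots$, and let $\Id(\fg)\subset L$ be the set of Lie polynomials
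that vanish identically on the Lie algebra $\fg$. Given a connected Lie group
$G$, embed its Lie algebra $\fg$ in some $\mathfrak{gl}_n(\C)$. The Zariski
closure $\hat G\subset GL_n(\C)$ of the group generated by $\exp\fg$ will be
called an {\em algebraic hull} of $G$, and $\hat\fg$ is its Lie algebra. Any
embedding can be used.

\begin{teo}\label{teo:compare}
For connected Lie groups $G$ and $H$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every $G$-trivial loop of $\Omega$ is $H$-trivial.
\item[(b)] As an abstract group, $\hoopg_H$ is a quotient of $\hoopg_G$.
\item[(c)] $E_G\subset E_H$.
\item[(d)] Either $G$ is non solvable, or both groups are solvable and
$\Id(\hat\fg)\subset\Id(\hat\fh)$.
\end{enumerate}
\end{teo}

Thus two solvable groups have isomorphic groups of hoops if and only if
$\Id(\hat\fg)=\Id(\hat\fh)$, and then the hoops themselves are the same. The
next theorem gives the complete list of possibilities.

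\begin{teo}\label{teo:realize}
A non trivial subgroup $W$ of $E$ equals $E_G$ for some connected Lie group $G$
if and only if it is the set of common identities of a family of torsion free
nilpotent groups whose derived subgroups have bounded nilpotency class.
\end{teo}

The groups of the family may have unbounded class and unbounded rank, and the
difficulty is to replace them by a single group of finite dimension. We do it
with the following result. Here $L'=[L,L]$, exponents denote terms of the lower
central series, and a {\em T-ideal} is an ideal stable under all endomorphisms.

\begin{teo}\label{teo:repres}
Every T-ideal of $L$ that contains $(L')^{c+1}$ for some $c$ is equal to
$\Id(\fg)$ for a finite dimensional complex Lie algebra $\fg$.
\end{teo}

This is an analogue of Kemer's representability theorem for associative
algebras \cite{Ke}. Krasil'nikov proved that these T-ideals, and the
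corresponding varieties of groups, are finitely based \cite{Kr1,Kr2}. Zaicev
\cite{Za} characterized the varieties of Lie algebras in which every finitely
generated algebra is representable, and these have to satisfy an additional
identity. The general representability question for Lie algebras is recorded as
open in \cite{BRV}.

\begin{cor}\label{cor:count}
The connected Lie groups give a countably infinite number of groups of hoops.
For each solvable one there is a group $\exp(\fv\otimes\R)\rtimes(\R_{>0})^k$
with the same hoops, where $\fv$ is a finite dimensional $\Z^k$-graded
nilpotent Lie algebra over $\Q$. The groups of dimension three give exactly
four groups of hoops, and those of dimension four give infinitely many.
\end{cor}

Finally we show that the restriction $p<2$ cannot be removed. For $p\ge2$
holonomy is defined on weakly geometric $p$-rough paths \cite{FV}; we call one
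a {\em $p$-rough loop} if its trace starts and ends at $o$. For real $\alpha>1$
let $G_\alpha$ be the group of real upper triangular $3\times3$ matrices with
diagonal $(e^s,1,e^{-\alpha s})$, $s\in\R$. All the $G_\alpha$ with irrational
$\alpha$ have the same algebraic hull, so they have the same hoops.

\begin{teo}\label{teo:rough}
Let $M=\R^d$, $d\ge2$.
\begin{enumerate}
\item[(a)] For each $\alpha>1$ there is a $2$-rough loop that is
$G_\beta$-trivial, $\beta>1$, if and only if $\beta=\alpha$.
\item[(b)] Let $G$ and $H$ be connected Lie groups. All $G$-trivial rough
loops, of all orders $p$, are $H$-trivial if and only if every Lie polynomial
with real coefficients that vanishes on $\fg$ vanishes on $\fh$.
\end{enumerate}
\end{teo}

We do not classify the relations for a single fixed $p\ge2$, and we do not
treat disconnected groups.

Theorem~\ref{teo:graphs} is proved in section~\ref{sec:loops}, and
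theorem~\ref{teo:compare} in section~\ref{sec:ident}.
Section~\ref{sec:realize} contains theorems~\ref{teo:realize}
and~\ref{teo:repres}, and section~\ref{sec:rough} the remaining statements. In
sections~\ref{sec:ident} and~\ref{sec:realize} we use substitutions to make
spaces of identities into modules over commutative rings. This device is
familiar from finite basis theorems such as \cite{Kr1,Kr2}; we combine it with
the Artin--Rees lemma.

\section{Loops of finite $p$-variation}\label{sec:loops}

We first work in $\R^D$, with a smooth compactly supported matrix valued one
form $A$ and the operator norm on matrices. We use the following facts of Young
integration, valid for $p<2$ \cite{FV}. A continuous path of finite
$p$-variation has a $1/p$-H\"older parameterization, and its inscribed polygons
have bounded $p$-variation. On a set of paths of bounded $p$-variation,
holonomy is bounded and is continuous for uniform convergence. It also depends
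continuously on the connection.

The idea is to push the loop onto a randomly placed grid, as in the deformation
theorem of Federer and Fleming \cite{FF}. Let $\mathbf e_i$ be the standard
basis of $\R^D$. For $0<\epsilon<1$ and $z\in\R^D$, let $X$ be the graph formed
by the lines parallel to the axes through the points of $z+\epsilon\Z^D$. Let
$S$ be the set of points $x$ such that $x_i\in z_i+\epsilon(\Z+\frac12)$ for at
least two indices $i$. It is a locally finite union of affine subspaces of
codimension two. A {\em cell} is a closed cube of side $\epsilon$ centered at a
vertex $v$ of $X$. If $x=v+\epsilon y$ lies in this cell and not in $S$, let
$a\ge b$ be the two largest of $|y_1|,\ldots,|y_D|$, say $a=|y_i|$, and put
\[
   \phi(x)=v+\epsilon\,\sgn(y_i)\,\frac{a-b}{1-2b}\,\mathbf e_i .
\]
This is a continuous retraction of $\R^D\setminus S$ onto $X$, and it keeps
each point in its cell. A continuous path in $X$ has a holonomy, namely that of
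any piecewise linear path homotopic to it in $X$ with fixed endpoints.

\begin{lem}\label{lem:grid}
Let $\gamma$ be a loop in $\R^D$ of finite $p$-variation, $p<2$. For each
$\epsilon$ one can choose $z$ so that $\gamma$ avoids $S$ and the resulting
retractions $\phi_\epsilon$ satisfy
\[
   \lim_{\epsilon\to0}\Hol_A(\phi_\epsilon\circ\gamma)=\Hol_A(\gamma)
   \qquad\hbox{for every $A$.}
\]
\end{lem}

\Proof
Take $\gamma$ to be $1/p$-H\"older and put $\kappa=2/p-1>0$. Constants may
depend on $\gamma$ and $A$, but not on $\epsilon$ or on the level $m$. Let
$\gamma_m$ be the polygon with vertices $\gamma(k2^{-m})$. For $0\le k<2^m$ let
$\Delta_{m,k}$ be the triangle bounded by the $k$-th side of $\gamma_m$ and the
two sides of $\gamma_{m+1}$ that replace it. Its diameter is at most
$C2^{-m/p}$.

We first choose $z$. The image of $\gamma$ is covered by $2^m$ balls of radius
$C2^{-m/p}$, so its projections to the coordinate planes have zero area. Hence
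for almost every $z$ the set $S$ misses $\gamma$ and all the $\gamma_m$. Also
for almost every $z$, each point of $S\cap\Delta_{m,k}$ lies on only one of the
affine subspaces forming $S$ and is a transversal intersection. Let $n_{m,k}$
be the number of these points and let $\eta_m=\epsilon^2\sum_k n_{m,k}$. The
mean of $\epsilon^2n_{m,k}$ over $z\in[0,\epsilon)^D$ is the sum of the areas
of the coordinate projections of $\Delta_{m,k}$. So the mean of $\eta_m$ is at
most $C2^{-\kappa m}$, and the mean of $\sum_m2^{\kappa m/2}\eta_m$ is bounded.
We can therefore choose $z$, independently of $A$, with the preceding
properties and
\begin{equation}\label{eq:eta}
   \eta_m\le C_0\,2^{-\kappa m/2}\qquad\hbox{for all $m$.}
\end{equation}
Let $m_1=O(1+\log(1/\epsilon))$ be the first $m$ for which the right side is
less than $\epsilon^2$. All triangles of level $m\ge m_1$ miss $S$. As $\gamma$
is at positive distance from $S$, it follows that $\gamma$ is homotopic to
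$\gamma_{m_1}$ in $\R^D\setminus S$.

For a path $c$ in $\R^D\setminus S$ write $h(c)=\Hol_A(\phi_\epsilon\circ c)$.
This is multiplicative and invariant under homotopy in $\R^D\setminus S$. The
part of $X$ inside a cell is a tree of diameter $\epsilon$. Tightening cell by
cell, the image of a segment $c$ of length $l$ becomes a path of length at most
$C(l+\epsilon)$ at uniform distance at most $C\epsilon$ from $c$. Thus
\begin{equation}\label{eq:segment}
   \|h(c)^{\pm1}\|\le e^{C(l+\epsilon)},
\end{equation}
and $h(c)\to\Hol_A(c)$ as $\epsilon\to0$ for each side $c$ of a fixed
$\gamma_m$.

Next we estimate the holonomy around $\Delta=\Delta_{m,k}$. Choose a point of
$\partial\Delta$ that is not collinear with two points of $S\cap\Delta$, and
join it by segments to small circles around these points. This writes
$\partial\Delta$, up to homotopy in $\Delta\setminus S$, as a product of
$n_{m,k}$ conjugates of small circles. The conjugating paths have bounded
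holonomy by (\ref{eq:segment}). The image of a small circle is homotopic to the
boundary of one square of the grid with a tail of length at most $\epsilon$, so
its holonomy is $1+O(\epsilon^2)$. Only $O(\epsilon^{-2})$ of the affine
subspaces meet the convex hull of $\gamma$, so $\epsilon^2n_{m,k}$ is bounded.
Hence
\begin{equation}\label{eq:triangle}
   \|h(\partial\Delta_{m,k})^{\pm1}-1\|\le C\epsilon^2n_{m,k}.
\end{equation}

Since the holonomies need not lie in a compact group, these errors have to be
added with care. Let $Z_m(k)=h(\gamma_m|_{[0,k2^{-m}]})$ and
$B_m=\max_k\|Z_m(k)^{\pm1}\|$. Then
\[
   Z_{m+1}(2k)=Q_{m,k}\,Z_m(k),\qquad
   Q_{m,k}=\prod_{i<k}Z_m(i)\,h(\partial\Delta_{m,i})\,Z_m(i)^{-1}.
\]
From (\ref{eq:triangle}), and from (\ref{eq:segment}) for the odd vertices, we
get
\begin{equation}\label{eq:step}
\begin{split}
   \|Q_{m,k}^{\pm1}-1\|&\le\exp(CB_m^2\eta_m)-1,\\
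   B_{m+1}&\le B_m\exp\big(C(B_m^2\eta_m+2^{-m/p}+\epsilon)\big).
\end{split}
\end{equation}
Let $B=1+\sup_{m,t}\|\Hol_A(\gamma_m|_{[0,t]})^{\pm1}\|$, which is finite. Fix
any $m_0$ so large that
$C\sum_{m\ge m_0}(4B^2C_02^{-\kappa m/2}+2^{-m/p})\le1/4$. For small $\epsilon$
we have $m_1>m_0$, $B_{m_0}\le B$ and $C\epsilon m_1\le1/4$. By induction,
(\ref{eq:eta}) and (\ref{eq:step}) give $B_m\le e^{1/2}B\le2B$ for
$m_0\le m\le m_1$. The first line of (\ref{eq:step}) now gives
\[
   \|h(\gamma)-h(\gamma_{m_0})\|=\|h(\gamma_{m_1})-h(\gamma_{m_0})\|
   \le C'2^{-\kappa m_0/2}.
\]
To finish, let $\epsilon\to0$ and then $m_0\to\infty$.
\QED

A word map is analytic, so $E_G$ depends only on the Lie algebra of the
connected group $G$. We will also use the following remark. Suppose that the
$\fg$-valued forms $tA$, $t\in\R$, all have holonomy $1$ around $\gamma$ in one
connected group with Lie algebra $\fg$. In the universal cover these holonomies
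form a continuous curve in a discrete subgroup, so they are $1$. Hence they are
$1$ in every connected group with Lie algebra $\fg$.

\ProofP{of~\ref{teo:graphs}}
Embed $M$ in $\R^D$ and pull the bundle back to a tubular neighborhood $V$. Let
$K$ be the image of $\gamma$. For small $\epsilon$, the inclusion in $V$ of a
small neighborhood of $K$ is homotopic to $\phi_\epsilon$, so up to homotopy it
factors through a finite graph. Bundles over a graph with connected structure
group are trivial. Therefore our bundle is trivial near $K$.

Suppose that $\gamma$ is $G$-trivial. Let $\phi$ map $K$ to a finite graph $X$,
which we may take connected, and let $\sigma:\pi_1(X,\phi(o))\to G$ be a
homomorphism. A finite graph is an absolute neighborhood retract, so $\phi$
extends to a neighborhood of $K$ in $M$. Pull back to this neighborhood the
flat bundle defined by $\sigma$. The result is trivial as a bundle, so near $K$
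its flat connection can be transferred to our bundle. A partition of unity
extends it to $M$ without changing it near $K$. Its holonomy around $\gamma$ is
conjugate to $\sigma(\phi\circ\gamma)$, which must then be $1$. As $\sigma$ is
arbitrary and $\pi_1(X,\phi(o))$ is free, $\phi\circ\gamma$ lies in
$E_G(\pi_1(X,\phi(o)))$.

Conversely, assume the condition on graphs. Near $K$ a connection is given by a
$\fg$-valued form $A$, which we cut off to a form on $\R^D$. By Ado's theorem
there is a connected matrix group $G_1$ with Lie algebra $\fg$. On each grid,
$\Hol_{tA}$ is a homomorphism from the fundamental group to $G_1$. Since
$E_{G_1}=E_G$, it takes $\phi_\epsilon\circ\gamma$ to $1$.
Lemma~\ref{lem:grid} gives $\Hol_{tA}(\gamma)=1$ in $G_1$ for all $t$, and by
the remark above $\Hol_A(\gamma)=1$ in $G$.
\QED

\section{Identities in solvable groups}\label{sec:ident}

We recall that in characteristic zero a T-ideal is multihomogeneous and is
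generated by its multilinear elements \cite{Ba}. So the identities of a Lie
algebra are those of any $\Q$-subalgebra that spans it. We write $L_r$ for the
subalgebra of $L$ generated by $x_1,\ldots,x_r$. For $w\in E$ let
\[
   \ell(w)=\log w(e^{x_1},e^{x_2},\ldots)=\sum_{n\ge1}\ell_n(w),
\]
with $\ell_n(w)\in L$ homogeneous of degree $n$.

A nilpotent Lie algebra $\fn$ over $\Q$ defines a group $\exp\fn$ by the
Campbell--Hausdorff formula. We use the Mal'cev correspondence in the following
form \cite[ch.~6]{Se}. Every finitely generated torsion free nilpotent group
embeds in such a group. If $\Gamma\subset\exp\fn$ is finitely generated, the
$\Q$-span $\fn_\Gamma$ of $\log\Gamma$ is a finite dimensional subalgebra.
Every element of $\exp\fn_\Gamma$ has a positive power in $\Gamma$, and
$\Gamma$ is Zariski dense in $\exp\fn_\Gamma$. Every homomorphism
$\Gamma\to\exp\fn'$ comes from a homomorphism of Lie algebras
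$\fn_\Gamma\to\fn'$.

\begin{lem}\label{lem:log}
Let $G$ be a connected Lie group with Lie algebra $\fg$, or let $G=\exp\fg$
with $\fg$ nilpotent over $\Q$. Then $w\in E_G$ if and only if
$\ell_n(w)\in\Id(\fg)$ for all $n$.
\end{lem}

\Proof
For $\xi_i\in\fg$ we have
$\log w(e^{t\xi_1},e^{t\xi_2},\ldots)=\sum t^n\ell_n(w)(\xi)$. In the second
case this holds for all rational $t$. In the first it holds for small $t$, and
by analyticity a word that is $1$ near the identity is $1$ everywhere.
\QED

For a real Lie algebra $\fg$ put $\fg_s=\fg\otimes\tau\R[\tau]/(\tau^{s+1})$.
This algebra is nilpotent and satisfies the identities of $\fg$. Its
homogeneous identities of degree at most $s$ hold in $\fg$. Hence
\begin{equation}\label{eq:jets}
   \Id(\fg)=\bigcap_s\Id(\fg_s),\qquad E_G=\bigcap_sE_{\exp\fg_s}.
\end{equation}

Lemma~\ref{lem:log} shows that $\Id(\fg)$ determines $E_G$. The converse fails
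in general: $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ have different identities,
while the groups have none. We are going to prove that it holds for solvable
algebraic groups.

\begin{lem}\label{lem:rational}
Let $G=\exp(\fu)\rtimes T$ be a connected solvable linear algebraic group over
$\C$, with $T$ a maximal torus. There is a finite dimensional nilpotent Lie
algebra $\fv$ over $\Q$, graded by the characters of $T$, such that
$G_0=\exp(\fv\otimes\C)\rtimes T$ satisfies $\Id(\fg_0)=\Id(\fg)$ and
$E_{G_0}=E_G$.
\end{lem}

\Proof
Let $\fv$ be the $\Q$-subalgebra generated by a basis of weight vectors of
$\fu$. It is graded, and it is finite dimensional because it is nilpotent and
finitely generated. Let $\ft_\Q\subset\Lie T$ be the rational span of the
cocharacters. The $\Q$-algebra $\fv\rtimes\ft_\Q$ spans both $\fg$ and $\fg_0$
over $\C$, so they have the same identities. Lemma~\ref{lem:log} gives the last
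assertion.
\QED

\begin{prop}\label{prop:algebraic}
Let $G$ be a connected solvable linear algebraic group over $\C$, and let $\fn$
be a nilpotent Lie algebra over $\Q$. If $E_G\subset E_{\exp\fn}$ then
$\Id(\fg)\subset\Id(\fn)$.
\end{prop}

The proof needs some preparation. By lemma~\ref{lem:rational} we may assume
that $\fu$ has a basis $b_\alpha$ with rational structure constants, where
$b_\alpha$ is a weight vector of weight $\chi_\alpha$. Fix $r$. Let $F$ be the
free group on $e_1,\ldots,e_r$ and $F'$ its derived subgroup. We write the
points $g$ of $G^r$ as
\[
   g_i=\exp(z_i)\,t_i,\qquad z_i=\sum_\alpha z_{i\alpha}b_\alpha,\quad t_i\in T.
\]
For $w\in F'$ we have a function $v_w(g)=\log w(g)$ from $G^r$ to $\fu$. Let
$V$ be the $\Q$-span of these functions.

An endomorphism $\theta$ of $F$ acts linearly on $V$ by
$v_w\mapsto v_{\theta(w)}$, since this is composition with the map
$g\mapsto(\theta(e_i)(g))_i$. We only use endomorphisms of the form
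\begin{equation}\label{eq:theta}
   \theta(e_i)=\Big(\prod_m\,(h_me_ih_m^{-1}e_i^{-1})^{n_m}\Big)\,e_i,
\end{equation}
where the finite lists $h_m\in F$ and $n_m\in\Z$ do not depend on $i$. Let
$V_N$ be the span of the elements $(\theta_1-1)\cdots(\theta_N-1)v$, with
$v\in V$ and $\theta_j$ of this form.

On Lie series $\theta$ acts by the substitution $x_i\mapsto\ell(\theta(e_i))$,
which is $x_i$ plus terms of higher degree. So $\theta-1$ raises the order of a
series, and we obtain:
\begin{equation}\label{eq:order}
\parbox{0.82\textwidth}{every element of $V_N$ is a finite sum $\sum q_wv_w$,
with $q_w\in\Q$, such that $\sum q_w\ell(w)$ has no terms of degree $\le N$.}
\end{equation}
In particular the elements of $V_N$ vanish to order at least $N$ at the
identity of $G^r$. The main point is a converse.

\begin{lem}\label{lem:order}
For every $N$ there is $N'$ such that every $v\in V$ that vanishes to order
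$N'$ at the identity belongs to $V_N$.
\end{lem}

\Proof
Moving the $t_i$ to the right, we write $w(g)$, for $w\in F'$, as a product of
factors $\exp(\pm\Ad(t_1^{m_1}\cdots t_r^{m_r})z_i)$. So every $v\in V$ is a
combination of the finitely many monomials
\[
   \mu=z_{i_1\alpha_1}\cdots z_{i_j\alpha_j}\,b_\beta,
   \qquad 1\le j\le\hbox{nilpotency class of }\fu,
\]
with coefficients that are functions of $t\in T^r$. The coefficient of $\mu$
lies in the group algebra $\Q[\Lambda_\mu]$, where $\Lambda_\mu$ is the lattice
of characters of $T^r$ generated by the $\chi_{\alpha_l}(t_i)$, $l\le j$,
$i\le r$.

List the monomials as $\mu_1,\ldots,\mu_q$ in order of non decreasing degree.
Let $c_a(v)$ be the coefficient of $\mu_a$, and let $V^a$ be the subspace where
$c_1,\ldots,c_{a-1}$ vanish. We prove the assertion for $v\in V^a$, for all
$N$, by descending induction on $a$. It is trivial for $V^{q+1}=0$. Now let
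$\mu_a=\mu$ be the monomial displayed above, and put $\Lambda=\Lambda_\mu$ and
$R=\Q[\Lambda]$.

We first compute the action of $\theta$. An element $v\in V^a$ has no terms of
degree less than $j$ in $z$; let $v_j$ be its part of degree $j$. Conjugation
by $\exp y$, $y\in\fu$, fixes $t$ and changes $z_i$ into
$z_i+(1-\Ad t_i)y$ plus terms of higher degree in $(z,y)$. It changes $v$ into
$\Ad(\exp y)v$. Comparing terms of degree $j$ we find
\[
   v_j\big(t,(z_i+(1-\Ad t_i)y)_i\big)=v_j(t,z).
\]
For $h\in F$ write $h(g)=\exp(z(h)+O(z^2))\,h(t)$ with $z(h)$ linear in $z$.
Then $z(hh')=z(h)+\Ad h(t)\,z(h')$. It follows that the map of $G^r$ given by
(\ref{eq:theta}) fixes $t$ and changes $z_i$ into
\[
   \Big(1+\sum_mn_m(\Ad h_m(t)-1)\Big)z_i
   +(1-\Ad t_i)\sum_mn_mz(h_m)+O(z^2).
\]
By the preceding formula the middle term does not affect $v_j$. The first term
multiplies each coordinate $z_{i\alpha}$ by a function of $t$. Hence $\theta$
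preserves $V^a$, and on $V^a$ we have
\begin{equation}\label{eq:lambda}
   c_a(\theta v)=\lambda_\theta\,c_a(v),\qquad
   \lambda_\theta=\prod_{l=1}^j
      \Big(1+\sum_mn_m\big(\chi_{\alpha_l}(h_m(t))-1\big)\Big).
\end{equation}

Let $C\subset R$ be the $\Q$-algebra generated by the $\lambda_\theta$, and let
$\fm$ be the ideal of $C$ generated by the $\lambda_\theta-1$. The weights
$\chi_{\alpha_1},\ldots,\chi_{\alpha_j}$ define a surjective homomorphism
$\Q[\Z^r]^{\otimes j}\to R$. The $\lambda_\theta$ are the images of the tensors
$\rho^{\otimes j}$, where $\rho$ runs over the elements of $\Z[\Z^r]$ whose
coefficients have sum $1$. The multiples of these $\rho$ are Zariski dense in
the span of any finite subset of $\Z^r$, so the $\rho^{\otimes j}$ span all the
symmetric tensors. By Noether's theorem on invariants, $C$ is Noetherian and
$R$ is a finite $C$-module.

We claim that $\fm R$ contains a power of the augmentation ideal of $R$. A
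complex zero of $\fm R$ gives characters $\psi_1,\ldots,\psi_j$ of $\Z^r$ with
$\prod_l\psi_l(\rho)=1$ for all these $\rho$. The equality persists for
complex $\rho$ with sum of coefficients $1$. If some $\psi_l$ were non trivial
we could choose such a $\rho$ with $\psi_l(\rho)=0$. So the only zero is the
trivial character, and the claim follows from the Nullstellensatz.

The map $T^r\to\Hom(\Lambda,\C^*)$ is a submersion. So an element of $R$ that
vanishes to high order at the identity of $T^r$ lies in a high power of the
augmentation ideal, and hence of $\fm R$. By (\ref{eq:lambda}), $Y=c_a(V^a)$ is
a $C$-submodule of $R$. The Artin--Rees lemma now shows that, given $N_1$,
every element of $Y$ that vanishes to high enough order belongs to
$\fm^{N_1}Y$.

Given $N$, let $N_1\ge N$ be an order that works for $V^{a+1}$. Let $v\in V^a$
vanish to order $N'\ge N_1$. Then $c_a(v)$ vanishes to order $N'-j$, so it lies
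in $\fm^{N_1}Y$ if $N'$ is large. By (\ref{eq:lambda}) there is
$v'\in V^a\cap V_{N_1}$ with $c_a(v')=c_a(v)$. The difference $v-v'$ lies in
$V^{a+1}$ and vanishes to order $N_1$, so it belongs to $V_N$. Therefore
$v\in V_N$.
\QED

\ProofP{of~\ref{prop:algebraic}}
Let $0\ne f\in\Id(\fg)\cap L_r$ be homogeneous. If its degree is one then $G$
is trivial and $\fn=0$, so assume that the degree is at least two. Fix
$\xi_1,\ldots,\xi_r\in\fn$ and let $s$ be the nilpotency class of $\fn$.

The word maps $g\mapsto w(g)$, $w\in F'$, form a subgroup of the group
associated with the nilpotent Lie algebra of functions $G^r\to\fu$. Since
$E_G\subset E_{\exp\fn}$, sending this word map to
$w(e^{\xi_1},\ldots,e^{\xi_r})$ is a well defined homomorphism. The Mal'cev
correspondence, applied to each finitely generated subgroup, gives a
$\Q$-linear map
\[
   \pi:V\to\fn,\qquad\pi(v_w)=\ell(w)(\xi).
\]
By (\ref{eq:order}) we have $\pi(V_s)=0$.

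Take $N'\ge s$ as in lemma~\ref{lem:order} for $N=s$. Apply the Mal'cev
correspondence to the image of $F$ in $\exp(L_r/L_r^{N'+1})$. A power of
$\exp f$ lies in this image, so there are $w\in F$ and an integer $m\ge1$ such
that $\ell(w)-mf$ has no terms of degree $\le N'$. In particular $w\in F'$. As
$f$ vanishes on $\fg$, the function $v_w$ vanishes to order $N'$ at the
identity. Hence $v_w\in V_s$ and $mf(\xi)=\pi(v_w)=0$.
\QED

\ProofP{of~\ref{teo:compare}}
The group $\hoopg_G$ has the same identities as $G$. Indeed, holonomy embeds it
in a product of copies of $G$. In the other direction, take triangles
$\alpha_1,\ldots,\alpha_r$ in the chart that meet only at $o$. By
theorem~\ref{teo:graphs}, the loop $w(\alpha_1,\ldots,\alpha_r)$ is $G$-trivial
only if $w\in E_G$. This proves that (b) implies (c). Theorem~\ref{teo:graphs}
shows that (c) implies (a), and clearly (a) implies (b).

It remains to compare (c) and (d). If $G$ is non solvable then $E_G$ is trivial
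\cite{Sp}, and both hold. If $G$ is solvable and $H$ is not, both fail. Suppose
that both groups are solvable. Their hulls are connected and solvable, and
$E_{\hat G}=E_G$, $E_{\hat H}=E_H$ by Zariski density. So (d) implies (c) by
lemma~\ref{lem:log}. If (c) holds, then $E_{\hat G}\subset E_{\exp\hat\fh_s}$
for all $s$ by (\ref{eq:jets}). Proposition~\ref{prop:algebraic} gives
$\Id(\hat\fg)\subset\bigcap_s\Id(\hat\fh_s)=\Id(\hat\fh)$.
\QED

\section{Lie groups with prescribed identities}\label{sec:realize}

To prove theorem~\ref{teo:repres} we follow the general plan of Kemer's proof
\cite{Ke}. We find a finite dimensional algebra that detects a small T-ideal,
and we treat the quotient by that ideal inductively. A subscript $\C$ denotes
extension of scalars.

The first lemma is close to Anan'in's theorem on Noetherian PI algebras
\cite{An}; we give a direct proof.

\begin{lem}\label{lem:separate}
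Let $U$ be the enveloping algebra of a finite dimensional nilpotent Lie algebra
$\fk$ over $\Q$. Let $Y$ be a finitely generated left $U$-module annihilated by
a power of the commutator ideal of $U$. There is a two sided ideal $\fb$ of
finite codimension in $U_\C$ such that $Y\to Y_\C/\fb Y_\C$ is injective.
\end{lem}

\Proof
Let $P$ be the polynomial ring obtained by making $U$ commutative. Every non
zero submodule of $Y$ contains a non zero $P$-module, and hence a copy of
$P/\fp$ for some prime $\fp$. Since $Y$ is Noetherian it contains a finite
direct sum $Y_0=\bigoplus_jP/\fp_j$ to which no further such summand can be
added. Then $Y_0$ meets every non zero submodule. Embed each domain $P/\fp_j$
in $\C$, and let $\fm_j$ be the kernel of the resulting homomorphism
$U_\C\to\C$.

The Artin--Rees lemma holds for $\fm=\fm_j$. To see it, note that after
translating $\fk$ by a character we may assume that $\fm$ is the augmentation
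ideal. The ring $\bigoplus_n\fm^n\tau^n$ is then generated by $\fk$ and
$\tau\fk$. These generate a finite dimensional Lie algebra because $\fk$ is
nilpotent, so the ring is Noetherian. The usual argument gives an $n$ such that
\[
   (Y_0)_\C\cap\fm_j^nY_\C\subset\fm_j(Y_0)_\C\qquad\hbox{for all $j$.}
\]
Let $\fb=\bigcap_j\fm_j^n$. If $y\in Y_0\cap\fb Y_\C$, then the $j$-th
component of $y$ has image zero in $\C$ for each $j$, so $y=0$. Thus the kernel
of $Y\to Y_\C/\fb Y_\C$ meets $Y_0$ trivially, and it is zero.
\QED

For $1\le k\le n$ and $N\ge2$, let $X^{k,n}_N$ be the span of the elements
\[
   \omega(y_1,\ldots,y_n),\qquad y_1,\ldots,y_k\in L^N,\quad
   y_{k+1},\ldots,y_n\in L',
\]
where $\omega$ belongs to the space $\Lie(n)$ of multilinear Lie polynomials in
$n$ variables. It is a T-ideal and it decreases as $N$ grows.

From now on $c\ge1$ is fixed, $r=3c$, and $I$ is a T-ideal containing
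$(L')^{c+1}$. Let $\cA=\Q\langle x_1,\ldots,x_r\rangle$ be the enveloping
algebra of $L_r$. It acts on $L$ on the right by $y\cdot x_i=[y,x_i]$. Let
$\fc$ be its commutator ideal. We write $u_1,u_2,\ldots$ for
$x_{r+1},x_{r+2},\ldots$.

\begin{lem}\label{lem:mixed}
Suppose that $X_N^{k+1,k+1}\subset I$. There is a finite dimensional complex
Lie algebra $\fg$ with $I\subset\Id(\fg)$ and the following property. If
$h(x_1,\ldots,x_r,u_1,\ldots,u_k)\in\Id(\fg)$ is linear in each $u_j$, then
$h(x_1,\ldots,x_r,y_1,\ldots,y_k)\in I$ for all $y_j\in L_r^N$.
\end{lem}

\Proof
Let $\cN\subset L_{r+k}$ be the space of polynomials that are linear in each
$u_j$. By Lazard's elimination theorem, the ideal generated by the $u_j$ is the
free Lie algebra on the elements $u_j\cdot a$, with $a$ a monomial of $\cA$.
Therefore
\[
   \omega\otimes a_1\otimes\cdots\otimes a_k\longmapsto
   \omega(u_1\cdot a_1,\ldots,u_k\cdot a_k)
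\]
identifies $\Lie(k)\otimes\cA^{\otimes k}$ with $\cN$. Left multiplication by
$\cA^{\otimes k}$ is given by substitutions $u_j\mapsto u_j\cdot a$, so
$J=I\cap\cN$ is a submodule. For a two sided ideal $\fq$ of $\cA$ or of
$\cA_\C$, let $\cN(\fq)$ be the span of the tensors with some $a_j\in\fq$.

Let $\fr$ be the two sided ideal of $\cA$ generated by $L_r^N$ and $\fc^c$, and
put $Y=\cN/(J+\cN(\fr))$. This is a module as in lemma~\ref{lem:separate},
where $\fk$ is the direct sum of $k$ copies of $L_r/L_r^N$. Let $\fb$ be the
ideal given by that lemma. Let $\fq$ be the set of $a\in\cA_\C$ such that the
image of $1\otimes\cdots\otimes a\otimes\cdots\otimes1$ lies in $\fb$ for each
of the $k$ positions of $a$. It is a two sided ideal of finite codimension that
contains $L_r^N$. The image of $\cN(\fq)$ in $Y_\C$ lies in $\fb Y_\C$.

Let $\fj\subset(L_{r+k})_\C$ be spanned by $L_r^N$ and by those Lie monomials
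in the elements $u_j\cdot a$ in which an index $j$ is repeated or some $a$
belongs to $\fq$. Since $L_r^N\subset\fq$, it is an ideal. It has finite
codimension, it is homogeneous in each $u_j$, and $\fj\cap\cN_\C=\cN(\fq)$. We
define
\[
   \fg=(L_{r+k})_\C\big/\big(\fj+(I\cap L_{r+k})_\C\big).
\]
This is a quotient of $(L_{r+k}/(I\cap L_{r+k}))_\C$, so $I\subset\Id(\fg)$.

If $h\in\cN$ is an identity of $\fg$, it vanishes on the generators, so
$h\in J_\C+\cN(\fq)$. By the choice of $\fb$ its class in $Y$ is zero, that is,
$h\in J+\cN(\fr)$. For $y\in L_r^N$ we have
$y\cdot\fr\subset[L^N,L^N]+(L')^{c+1}$. Hence the substitution
$u_j\mapsto y_j$ takes $\cN(\fr)$ into $X_N^{k+1,k+1}+(L')^{c+1}\subset I$, and
of course it takes $J$ into $I$.
\QED

\begin{lem}\label{lem:detect}
Suppose that $X_N^{k+1,k+1}$ and $X_N^{k,n+1}$ are contained in $I$, where
$n\ge k$, and let $\fg$ be as in lemma~\ref{lem:mixed}. For large $m$,
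\[
   \Id(\fg)\cap(I+X_m^{k,n})\cap L_r=I\cap L_r.
\]
\end{lem}

\Proof
Let $P=\cA/\fc$ be the polynomial ring in $r$ variables, and $\fa$ its ideal of
polynomials without constant term. The space $\cM=L_r'/L_r''$ is a $P$-module
generated by the $[x_i,x_j]$, and the image of $L_r^m$ in it is $\cM\fa^{m-2}$.
Put
\[
   \cT_m=\Lie(n)\otimes(\cM\fa^{m-2})^{\otimes k}\otimes\cM^{\otimes(n-k)}.
\]
For $m\ge2N$, evaluation on representatives defines a linear map
$\cT_m\to L_r/(I\cap L_r)$. Indeed, an element of $L_r''$ is a sum of brackets
of two homogeneous elements of $L_r'$, and if it lies in $L_r^m$ then one of
the two can be taken of degree at least $N$. So a change of representative
changes the value by an element of $X_N^{k,n+1}\subset I$. Let $\cK_m$ be the
image of $\cT_m$. Setting the variables $u_j$ equal to zero shows that $\cK_m$
is the image of $(I+X_m^{k,n})\cap L_r$. Put $\cK=\cK_{2N}$, and let
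$\cZ\subset\cK$ consist of the classes that are identities of $\fg$. We have to
prove that $\cZ\cap\cK_m=0$ for large $m$.

For $b\in\cA$ without constant term, let $\theta_b$ be the endomorphism
$x_i\mapsto x_i+x_i\cdot b$ of $L_r$. It acts on $\cM$ as multiplication by
$1+b$. In fact it commutes with $P$, and for $b=x_lb'$ the Jacobi identity
gives, modulo $L_r''$,
\[
   [x_i\cdot b,x_j]+[x_i,x_j\cdot b]
   \equiv\big([x_i,x_l]\cdot x_j-[x_j,x_l]\cdot x_i\big)\cdot b'
   =[x_i,x_j]\cdot b.
\]
So the map $\cT_{2N}\to\cK$ carries multiplication by $(1+b)^{\otimes n}$ to
$\theta_b$. These tensors span the ring $C$ of symmetric elements of
$P^{\otimes n}$. This ring is Noetherian and $P^{\otimes n}$ is finite over it.
It follows that $\cK$ is a finitely generated $C$-module and that $\cZ$ is a
submodule.

Take $b_1,\ldots,b_k\in\cA$ with no terms of degree less than $N$. Let
$e(b_1,\ldots,b_k)\in C$ be the coefficient of $s_1\cdots s_k$ in
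$(1+\sum s_jb_j)^{\otimes n}$, and let $\fe$ be the ideal of $C$ generated by
all these elements. We claim that $\fe\cZ=0$. If $f\in\Id(\fg)\cap L_r$
represents an element of $\cZ$, its product with $e(b_1,\ldots,b_k)$ is
represented by the coefficient of $s_1\cdots s_k$ in $\theta_{\sum s_jb_j}f$.
This coefficient is
\[
   \sum_{i_1,\ldots,i_k}h_{i_1\ldots i_k}
      (x_1,\ldots,x_r,\,x_{i_1}\cdot b_1,\ldots,x_{i_k}\cdot b_k),
\]
where $h_{i_1\ldots i_k}$ is obtained from $f$ by adding $u_j$ to $x_{i_j}$ for
each $j$ and keeping the part linear in every $u_j$. Each $h_{i_1\ldots i_k}$
is an identity of $\fg$, so the sum lies in $I$ by lemma~\ref{lem:mixed}. This
proves the claim. By the Artin--Rees lemma there is a $q$ with
$\cZ\cap\fe^q\cK\subset\fe\cZ=0$.

It remains to see that $\cK_m\subset\fe^q\cK$ for large $m$. Let
$(\lambda_1,\ldots,\lambda_n)\in(\C^r)^n$ be a zero of $\fe$, and let $d$ be
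the number of indices with $\lambda_i\ne0$. Choose $b\in(\fa^N)_\C$ equal to
$1$ at all the non zero $\lambda_i$. By multilinearity $e(b,\ldots,b)$ vanishes
at our point, and its value there is $d(d-1)\cdots(d-k+1)$. So $d<k$, and one
of $\lambda_1,\ldots,\lambda_k$ is zero. By the Nullstellensatz, a power of the
ideal $\fa^{\otimes k}\otimes P^{\otimes(n-k)}$ lies in $\fe P^{\otimes n}$.
The $(m-2N)$-th power of this ideal multiplies $\cT_{2N}$ onto $\cT_m$. Hence
$\cT_m\subset\fe^q\cT_{2N}$ for large $m$, as required.
\QED

\ProofP{of~\ref{teo:repres}}
First we note that a T-ideal containing $(L')^{c+1}$ is determined by its
intersection with $L_r$. Let $W$ be the span of $x_1,\ldots,x_d$. As a
$GL(W)$-module, $L_d'/L_d''$ is a quotient of
$W\otimes W\otimes\mathrm{Sym}\,W$. The module $L_d/(L_d')^{c+1}$ has a
filtration whose factors are $W$ and quotients of $(L_d'/L_d'')^{\otimes j}$,
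$j\le c$. By Pieri's rule its irreducible summands have Young diagrams with at
most $3c=r$ rows. So every submodule is generated by highest weight vectors
that involve only $x_1,\ldots,x_r$, and the assertion follows.

Say that $I$ {\em absorbs} the pair $(k,n)$ if it contains $X_N^{k,n}$ for some
$N$. All pairs with $n>c$ are absorbed, and we use induction on the number of
pairs that are not. If there are none, then $L^N=X^{1,1}_N\subset I$ for some
$N$, and we take $\fg=(L_r/(I\cap L_r))_\C$.

Otherwise, among the pairs that are not absorbed take $(k,n)$ with $k$ maximal
and then $n$ maximal. Both $(k+1,k+1)$ and $(k,n+1)$ are absorbed, so
lemma~\ref{lem:detect} provides an algebra $\fg$ and an integer $m$. The
T-ideal $I+X_m^{k,n}$ absorbs more pairs than $I$. By induction it equals
$\Id(\fg')$ with $\fg'$ finite dimensional. Then
$\Id(\fg\oplus\fg')=\Id(\fg)\cap(I+X_m^{k,n})$ contains $I$ and agrees with it
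on $L_r$, so it is equal to $I$.
\QED

\ProofP{of~\ref{teo:realize}}
If $W=E_G$ is non trivial then $G$ is solvable, and by Lie's theorem its
derived subgroup is nilpotent, say of class at most $c$. The groups $\exp\fg_s$
are torsion free and nilpotent. They satisfy the identities of $G$, so their
derived subgroups also have class at most $c$. By (\ref{eq:jets}) they form the
required family.

Conversely, let $W=\bigcap_jE_{\Gamma_j}$, where the $\Gamma_j$ are torsion
free and nilpotent with derived subgroups of class at most $c$. Replacing each
group by the family of its finitely generated subgroups, we may assume that
they are finitely generated. Their Mal'cev Lie algebras $\fn_j$ satisfy
$E_{\exp\fn_j}=E_{\Gamma_j}$ by Zariski density. Let $I=\bigcap_j\Id(\fn_j)$.
The left normed commutator $w$ of the $c+1$ words $[e_{2i-1},e_{2i}]$ lies in
$W$, and the lowest term of $\ell(w)$ generates the T-ideal $(L')^{c+1}$. By
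lemma~\ref{lem:log}, $I$ contains $(L')^{c+1}$. Theorem~\ref{teo:repres} gives
$I=\Id(\fg)$ with $\fg$ finite dimensional. If $G$ is a connected Lie group
with Lie algebra $\fg$, lemma~\ref{lem:log} gives $E_G=W$.
\QED

\section{Examples and rough loops}\label{sec:rough}

We start with a computation in $G_\beta$. Its Lie algebra has the basis
$D=\diag(1,0,-\beta)$, $X$, $Y$, $Z$, where the last three are the matrix units
in positions $(1,2)$, $(2,3)$, $(1,3)$. Thus $[D,X]=X$, $[D,Y]=\beta Y$ and
$[X,Y]=Z$. Let $u,v$ be unipotent elements of $G_\beta$, and let $a(s)$ be
elements with diagonal $(e^{\lambda s},1,e^{-\beta\lambda s})$. The group
commutator $c(s,t)=[a(s)ua(s)^{-1},a(t)va(t)^{-1}]$ is
\[
   c(s,t)=\exp\big((e^{\lambda(s+\beta t)}u_{12}v_{23}
                   -e^{\lambda(\beta s+t)}u_{23}v_{12})Z\big).
\]
Consider the product
\[
   w_\alpha=c(1+\alpha,0)\;c(0,1+\alpha)\;c(\alpha,\alpha)^{-1}\,c(1,1)^{-1}.
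\]
Adding the four exponents we obtain
\begin{equation}\label{eq:example}
   w_\alpha=\exp\big((e^{\lambda\alpha}-e^{\lambda\beta})
      (e^{\lambda}-e^{\lambda\alpha\beta})
      (u_{12}v_{23}-u_{23}v_{12})Z\big).
\end{equation}
This is always $1$ if $\beta=\alpha$. If $\beta\ne\alpha$, with
$\alpha,\beta>1$, it is not $1$ when $\lambda\ne0$, $u=[e^D,e^X]$ and
$v=[e^D,e^Y]$.

\ProofP{of~\ref{cor:count}}
Apply lemma~\ref{lem:rational} to the hull of a solvable group $G$. The real
group $\exp(\fv\otimes\R)\rtimes(\R_{>0})^k$, $k=\dim T$, has Lie algebra
$(\fv\rtimes\ft_\Q)\otimes\R$. By lemma~\ref{lem:log} it has the same
identities as $G$, so it has the same hoops. There are only countably many
choices of $\fv$ up to isomorphism, and all non solvable groups have the same
hoops.

A solvable group of dimension three is abelian, or nilpotent of class two, or
metabelian and not nilpotent. In the last case the hull is also metabelian and
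not nilpotent. The homogeneous components of $L'/L''$ are irreducible for the
general linear group \cite{Ba}, so a T-ideal strictly larger than $L''$
contains some $L^n$. Hence $\Id(\hat\fg)=L''$. Together with the non solvable
case this gives four groups of hoops, which are clearly different.

Finally, if $\alpha=m/n$ is rational, put $u=[e_1,e_2]$, $v=[e_3,e_4]$ and
$a(s)=e_5^{ns}$ in $w_\alpha$. By (\ref{eq:example}) the resulting word is an
identity of $G_\beta$ only for $\beta=\alpha$. So the four dimensional groups
$G_\alpha$ with rational $\alpha$ have pairwise different hoops.
\QED

An ordinary loop can only be traversed an integer number of times. Rough loops
allow real exponents, and this makes $w_\alpha$ available for irrational
$\alpha$. A connection $A=\sum A_i\,dx_i$ on $\R^d$ defines vector fields
$V_i=\partial_i+A_i$ on $\R^d\times G$, with $\fg$ acting by left invariant
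fields. Holonomy is given by the rough differential equation for these fields.
Let $Q$ be a real homogeneous Lie polynomial of degree $n\ge2$ in the basis
$\mathbf e_1,\ldots,\mathbf e_d$. Then $t\mapsto\exp(tQ)$, $0\le t\le1$, is an
$n$-rough loop $\gamma_Q$ with constant trace. The equation driven by
$\gamma_Q$ is solved by the flow of $Q(V_1,\ldots,V_d)$ \cite{FO,FV}. This
field is vertical, so it is a function from $\R^d$ to $\fg$, and
\begin{equation}\label{eq:pure}
   \Hol_A(\gamma_Q)=\exp\big(Q(V_1,\ldots,V_d)(o)\big).
\end{equation}

\ProofP{of~\ref{teo:rough}}
We take $o=0$.

(a) Choose four triangles $\alpha_1,\ldots,\alpha_4$ that meet only at $o$. In
$w_\alpha$ put $u=[\alpha_1,\alpha_2]$, $v=[\alpha_3,\alpha_4]$ and
$a(s)=\gamma_{s[\mathbf e_1,\mathbf e_2]}$. We get a $2$-rough loop. By
(\ref{eq:pure}) the holonomy of $a(s)$ is $\exp(sF_{12}(o))$, where $F$ is the
curvature. So (\ref{eq:example}) shows that the loop is $G_\alpha$-trivial. For
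$\beta\ne\alpha$ take a $G_\beta$-connection equal to $Dx_1\,dx_2$ near $o$.
Modify it near a small arc of each triangle, away from $o$, so that the four
holonomies become $e^D,e^X,e^D,e^Y$; this is possible because $G_\beta$ is
connected \cite[section~2]{Sp}. By (\ref{eq:example}) the holonomy of our loop
is then not $1$.

(b) By the remark before the proof of theorem~\ref{teo:graphs}, which applies
to rough loops as well, we may assume that $G$ and $H$ are matrix groups.
Suppose that the real identities of $\fg$ hold in $\fh$, and let $\gamma$ be
$G$-trivial. Given scalar one forms $\omega_1,\ldots,\omega_m$, the integrals
of the $\omega_i$ along $\gamma$ form a weakly geometric rough path in $\R^m$.
Let $\sum f_n$ be the logarithm of its signature, a Lie series with real
coefficients. For matrices $\xi_i$, the holonomy of $t\sum\omega_i\xi_i$ is an
entire function of $t$ whose logarithm has Taylor series $\sum t^nf_n(\xi)$
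\cite{FV}. Hence every $f_n$ vanishes on $\fg$, and therefore on $\fh$. So
every $\fh$-valued form $\sum\omega_i\xi_i$ has holonomy $1$.

Conversely, suppose that some real identity of $\fg$ fails in $\fh$. Then there
are a multilinear identity $f$ of $\fg$ and elements
$\eta_1,\ldots,\eta_m\in\fh$ with $f(\eta)\ne0$. After rescaling we have
$\exp f(\eta)\ne1$. Put $y_j=(\ad\mathbf e_1)^j\mathbf e_2$ and
$Q=f(y_1,\ldots,y_m)$. The fields $y_j(V)$ are vertical, and brackets of
vertical fields are computed pointwise. So (\ref{eq:pure}) gives
\[
   \Hol_A(\gamma_Q)=\exp f\big(y_1(V)(o),\ldots,y_m(V)(o)\big),
\]
and $\gamma_Q$ is $G$-trivial. For the $\fh$-valued form
$A=\sum_j(x_1^j/j!)\,\eta_j\,dx_2$ we have $y_j(V)(o)=\eta_j$, so $\gamma_Q$ is
not $H$-trivial.
\QED

\begin{thebibliography}{BGLY}

\bibitem[ABP]{ABP} J. Alonso, J. M. Burgos and M. Paternain, {\em Loops,
holonomy and signature}, arXiv:2411.12881.

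\bibitem[An]{An} A. Z. Anan'in, {\em Representability of Noetherian finitely
generated algebras}, Arch. Math. 59 (1992), 1--5.

\bibitem[AL]{AL} A. Ashtekar and J. Lewandowski, {\em Representation theory of
analytic holonomy $C^*$-algebras}, in Knots and Quantum Gravity (J. Baez, ed.),
Oxford University Press, 1994.

\bibitem[BS]{BS} J. Baez and S. Sawin, {\em Functional integration on spaces of
connections}, J. Funct. Anal. 150 (1997), 1--26.

\bibitem[Ba]{Ba} Yu. A. Bahturin, {\em Identical Relations in Lie Algebras},
VNU Science Press, 1987.

\bibitem[BRV]{BRV} A. Belov-Kanel, L. Rowen and U. Vishne,
{\em Representability of affine algebras over an arbitrary field},
arXiv:1805.04450.

\bibitem[BGLY]{BGLY} H. Boedihardjo, X. Geng, T. Lyons and D. Yang, {\em The
signature of a rough path: uniqueness}, Adv. Math. 293 (2016), 720--737.

\bibitem[FF]{FF} H. Federer and W. H. Fleming, {\em Normal and integral
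currents}, Ann. of Math. 72 (1960), 458--520.

\bibitem[FO]{FO} P. Friz and H. Oberhauser, {\em Rough path limits of the
Wong--Zakai type with a modified drift term}, J. Funct. Anal. 256 (2009),
3236--3256.

\bibitem[FV]{FV} P. Friz and N. Victoir, {\em Multidimensional Stochastic
Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem[HL]{HL} B. Hambly and T. Lyons, {\em Uniqueness for the signature of a
path of bounded variation and the reduced path group}, Ann. of Math. 171
(2010), 109--167.

\bibitem[Ke]{Ke} A. R. Kemer, {\em Ideals of Identities of Associative
Algebras}, Transl. Math. Monogr. 87, Amer. Math. Soc., 1991.

\bibitem[Kr1]{Kr1} A. N. Krasil'nikov, {\em On the property of having a finite
basis of some varieties of Lie algebras}, Vestnik Moskov. Univ. Ser. 1 Mat.
Mekh. (1982), no.~2, 34--38.

\bibitem[Kr2]{Kr2} A. N. Krasil'nikov, {\em On the finiteness of bases for
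identities of groups with nilpotent commutator subgroups}, Math. USSR-Izv. 37
(1991), 539--553.

\bibitem[Me]{Me} C. Meneses, {\em Thin homotopy and the holonomy approach to
gauge theories}, arXiv:1904.10822.

\bibitem[Se]{Se} D. Segal, {\em Polycyclic Groups}, Cambridge University Press,
1983.

\bibitem[Sp]{Sp} P. Spallanzani, {\em Groups of loops and hoops}, Comm. Math.
Phys. 216 (2001), 243--253; arXiv:math/9908098.

\bibitem[Ti]{Ti} J. Tits, {\em Free subgroups in linear groups}, J. Algebra 20
(1972), 250--270.

\bibitem[Tl]{Tl} T. Tlas, {\em On the holonomic equivalence of two curves},
Internat. J. Math. 27 (2016); arXiv:1311.6611.

\bibitem[Za]{Za} M. V. Zaicev, {\em Locally representable varieties of Lie
algebras}, Math. USSR-Sb. 67 (1990), 249--259.

\end{thebibliography}

\end{document}
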